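\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sU}{\mathcal{U}}
\newcommand{\hU}{\widehat{\mathcal{U}}}
\newcommand{\sZ}{\mathcal{Z}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sX}{\mathcal{X}}
\newcommand{\Simp}{\mathsf{L}}
\newcommand{\bV}{\mathsf{Z}}
\newcommand{\sfT}{\mathsf{T}}
\newcommand{\sfF}{\mathsf{F}}
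\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\hDelta}{\widehat{\Delta}}
\newcommand{\aff}{\mathrm{aff}}
\newcommand{\ZFr}{\mathrm{Z}_{\mathrm{Fr}}}
\newcommand{\ZHC}{\mathrm{Z}_{\mathrm{HC}}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\EXT}{EXT}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Singular blocks of modular category $\mathcal{O}$]{Singular blocks of modular category $\mathcal{O}$, BGG complexes, and periodic Kazhdan--Lusztig polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group in characteristic larger than the Coxeter number, for which Lusztig's conjecture holds. Riche and Situ showed that, in the regular blocks of modular category $\mathcal{O}$, extensions from simple to costandard objects are counted by periodic Kazhdan--Lusztig polynomials, and left the singular blocks open. We treat all blocks. The extension groups are dual to the cohomology of a complex built from the radical layers of baby Verma modules, whose graded Euler characteristic is a parabolic periodic polynomial. We deduce a closed formula when the singular roots of the costandard weight form a standard Levi subsystem. We also show that parity vanishing fails for every singular simple object, and that for nonstandard weights the answer involves Betti numbers of determinantal varieties.
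\end{abstract}

\maketitle

{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

\subsection{Kazhdan--Lusztig combinatorics and singular blocks}

In a regular block of the category $\mathcal{O}$ of a complex semisimple Lie algebra, extensions between Verma modules and simple modules are counted by Kazhdan--Lusztig polynomials. Soergel~\cite{So89} proved that in a singular block they are counted by alternating sums of these polynomials over the stabilizer of the weight. Formulas of the same shape were obtained by Ko~\cite{Ko} for quantum groups at roots of unity, and by Gruber~\cite{Gr} for parabolic categories $\mathcal{O}$. In each case the extension groups satisfy parity vanishing.

Let now $G$ be a reductive group in characteristic $p>0$, with Lie algebra $\g$ and Borel subgroup $B$. The category $\Mod(\g,B)$ of strongly $B$-equivariant $\g$-modules, or \emph{modular category $\mathcal{O}$}, has simple objects $\Simp(\lambda)$ and costandard objects $\nabla(\lambda)$. When $p$ exceeds the Coxeter number $h$ and Lusztig's conjecture holds, Riche and Situ~\cite[Theorem~1.1]{RS} proved that
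\begin{equation}\label{eqn:RS}
\sum_m \dim \Ext^m_{\Mod(\g,B)}(\Simp(w\bullet 0),\nabla(y\bullet 0))\, v^m=p_{y,w}(v)
\end{equation}
for $y,w$ in the affine Weyl group, where $p_{y,w}$ is the periodic Kazhdan--Lusztig polynomial. This covers the regular blocks. In~\cite[Remark~1.2]{RS} they raise the problem of extending the formula to singular blocks, which is the subject of the present paper.

These groups are weight spaces of the cohomology of the nilradical of $\mathrm{Lie}(B)$ with coefficients in a simple module. For dominant highest weights in the closure of the fundamental alcove they are therefore given by the modular Kostant theorem of Polo--Tilouine~\cite{PT}. We know of no earlier description for general singular weights. The singular results of Abe--Kaneda~\cite{AbK} concern Loewy series of baby Verma modules, and the geometric models for $\Mod(\g,B)$ discussed in~\cite{RS,RS2} concern the principal block.

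\subsection{Statement}
\label{ss:statement}

Let $\kk$ be algebraically closed of characteristic $p>h$. We take $G$ semisimple and simply connected over $\kk$, which is no restriction by~\cite[\S 2.8]{RS}. Fix a maximal torus $T\subset B$, with character lattice $\X$, roots $\Phi\supset\Phi^+$ and dominance order $\preceq$, and set $N=|\Phi^+|$. The affine Weyl group $W_\aff=W\ltimes\Z\Phi$, with simple reflections $S_\aff$, acts on $\X$ by the dot action; in particular $t_\gamma\bullet\lambda=\lambda+p\gamma$. We write $\Delta_z$, $\bV_z$, $\Simp_z$ for the Verma, baby Verma and simple modules of highest weight $z\bullet 0$. The polynomials $p_{y,w}$ are normalized as in~\cite{So97,RS}. By \emph{Lusztig's conjecture} we mean the conditions of~\cite[Proposition~II.C.17(a)]{Jan}, which hold for large $p$.

Fix a weight $\mu$ with $0\le\langle\mu+\rho,\alpha^\vee\rangle\le p$ for all $\alpha\in\Phi^+$. Every $W_\aff$-orbit contains such a weight, and there are no extensions between objects attached to different orbits. The stabilizer of $\mu$ is a finite parabolic subgroup $W_J$, with $J\subset S_\aff$. Let $w_J$ be its longest element and $r=\ell(w_J)$. The set
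\[
W^J=\{z\in W_\aff \mid z\bullet 0\prec zs\bullet 0\text{ for all }s\in J\}
\]
is in bijection with the orbit of $\mu$ via $z\mapsto z\bullet\mu$. For $y,w\in W^J$, the analogue of Soergel's alternating sum is
\[
p^J_{y,w}(v)=\sum_{x\in W_J}(-v)^{\ell(x)}\,p_{yx,w}(v).
\]

In Section~\ref{sec:BGG} we attach to $y\in W^J$ a complex of $G_1T$-modules
\[
\bV^\bullet_y=\Bigl(\bV_y\to\bigoplus_{\ell(x)=1}\bV_{yx}\to\bigoplus_{\ell(x)=2}\bV_{yx}\to\cdots\to\bV_{yw_J}\Bigr),
\]
where $x$ runs over $W_J$. It lies in degrees $0,\dots,r$, and its maps are induced by inclusions of Verma modules. Write $\rad_j=\rad^j/\rad^{j+1}$ (zero for $j<0$), and let $\Simp_{\check w}$ be the socle of $\bV_w$. The spaces
\[
C^{i,m}_{y,w}=\bigoplus_{x\in W_J,\ \ell(x)=i}\Hom_{G_1T}(\Simp_{\check w},\rad_{N-m}\bV_{yx})
\]
inherit a differential $C^{i,m}_{y,w}\to C^{i+1,m-1}_{y,w}$. Under Lusztig's conjecture, the summand indexed by $x$ has dimension the coefficient of $v^m$ in $p_{yx,w}$. Denote the cohomology by $H^{i,m}_{y,w}$, and set
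\[
E_{y,w}(v,u)=\sum_{i,m}\dim H^{i,m}_{y,w}\,v^mu^i .
\]

\begin{thm}\label{thm:main}
Assume that Lusztig's conjecture holds. For every $\mu$, all $y,w\in W^J$ and all $m$,
\[
\Ext^m_{\Mod(\g,B)}(\Simp(w\bullet\mu),\nabla(y\bullet\mu))\cong\bigoplus_{i=0}^{r}\bigl(H^{i,m}_{y,w}\bigr)^* .
\]
The Poincar\'e polynomial of these groups is thus $E_{y,w}(v,1)$, whereas $p^J_{y,w}(v)=E_{y,w}(v,-v)$.
\end{thm}

For $\lambda\in\X$ let $\Phi_\lambda=\{\alpha\in\Phi\mid\langle\lambda+\rho,\alpha^\vee\rangle\in p\Z\}$. We call $\lambda$ \emph{standard} if $\Phi_\lambda$ is the subsystem $\Phi_I$ generated by a set $I$ of simple roots. Define polynomials $k_{I,\gamma}(v)$ by
\[
\sum_{\gamma\in\Z_{\ge0}I}k_{I,\gamma}(v)\,e^\gamma=\prod_{\alpha\in\Phi_I^+}\frac{1+ve^{\alpha}}{1-v^2e^{\alpha}} .
\]

\begin{thm}\label{thm:closed}
Assume that Lusztig's conjecture holds. Let $y,w\in W^J$, and assume that $y\bullet\mu$ is standard, with $\Phi_{y\bullet\mu}=\Phi_I$. Then
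\[
\sum_m\dim\Ext^m_{\Mod(\g,B)}(\Simp(w\bullet\mu),\nabla(y\bullet\mu))\,v^m=\sum_{\gamma\in\Z_{\ge0}I}k_{I,\gamma}(v)\,p^J_{t_\gamma y,w}(v).
\]
\end{thm}

The sum is finite, and there is no condition on the simple module. Every orbit contains standard weights, since $\Phi_\mu$ is conjugate to some $\Phi_I$ (see~\cite[Lemma~1.5.2]{BMR}). For $\mu=0$ both theorems reduce to~\eqref{eqn:RS}.

Our last result shows that the direct analogue of Soergel's formula is false in every singular block, and that nonstandard weights behave differently from standard ones.

\begin{thm}\label{thm:limits}
\begin{enumerate}
\item Assume that $J\neq\varnothing$. For every $w\in W^J$ there is $\gamma\in\Z\Phi$ such that $\Ext^m_{\Mod(\g,B)}(\Simp(w\bullet\mu),\nabla(t_\gamma w\bullet\mu))\neq0$ for some odd $m$, although $p^J_{t_\gamma w,w}\in\Z[v^2]$.
\item Let $G=\mathrm{SL}_n$ and $\mu=\varpi_{n-1}-\rho$, and assume that Lusztig's conjecture holds. Let $1\le k\le n$, and let $b_0,b_1,\dots$ be the ranks in the minimal free resolution of the coordinate ring of the variety of $k\times(n-k+1)$ matrices of rank at most $1$ over $\kk$. There exist $y,w\in W^J$ such that
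\[
\sum_{\gamma\in\Z\Phi}E_{t_\gamma y,w}(1,u)=(1+u)^{\binom{k-1}{2}+\binom{n-k}{2}}\sum_j b_j\,u^{(k-1)(n-k)-j}.
\]
\end{enumerate}
\end{thm}

\begin{rmk}
\begin{enumerate}
\item For $G=\mathrm{SL}_2$ and the Steinberg module $\Simp(p-1)$, the polynomials $p^J$ attached to $\nabla(p-1)$ and $\nabla(-p-1)$ are $1$ and $-v^2$. Theorem~\ref{thm:closed} gives the Poincar\'e polynomials $1$ and $-v^2+(v+v^2)=v$.
\item For nonstandard weights we do not obtain a closed formula: Theorem~\ref{thm:main} leaves the ranks of the differentials to be computed. By Theorem~\ref{thm:limits}(2), such a formula would have to encode the syzygies of $2\times2$ minors, described in characteristic $0$ by Lascoux~\cite{La}. For $n=4$ and $k=2$ the displayed sum is $(1+u)(2+3u+u^2)$. For a standard weight in the same block it would be divisible by $(1+u)^3$, by~\eqref{eqn:factorization} below.
\end{enumerate}
\end{rmk}

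\subsection{Description of the proof}

Translation out of the wall expresses the groups in Theorem~\ref{thm:main} as extensions in the principal block, from a module $Q$ filtered by the completions of the $\Delta_{yx}$ ($x\in W_J$) to $\Simp_w$. The idea of combining this filtration with a purity argument goes back to~\cite{So89}. Here purity is supplied by the Koszul duality of~\cite{Ri}, in the equivariant form of~\cite{RS}, which exchanges Verma and baby Verma modules. We transport the whole complex $\bV_y^\bullet$ through this duality. The result is a module with simple head, and this identifies it with $Q$. In contrast with the classical situation, the resulting complex $C_{y,w}$ need not have its cohomology in degree $i=0$.

For a standard weight, the Steinberg modules of the Levi subgroup make the extension groups into a free module over an exterior algebra on $r$ generators. By parity, each generator strictly lowers the filtration by the index $i$. Since $0\le i\le r$, this index must be the exterior degree, and Theorem~\ref{thm:closed} follows.

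\subsection{Contents}

Section~\ref{sec:BGG} constructs the complexes and identifies their cohomology with $\Tor$ groups over the Frobenius center. Theorem~\ref{thm:main} is proved in Section~\ref{sec:Koszul}, Theorem~\ref{thm:closed} in Section~\ref{sec:dim}, and Theorem~\ref{thm:limits} in Section~\ref{sec:limits}.

\subsection{Notation and conventions}

\subsubsection{Modules}
We write $\g=\n^-\oplus\ft\oplus\n$ with $\mathrm{Lie}(B)=\ft\oplus\n$, and choose root vectors $X_\alpha$. The Frobenius center of $\sU(\mathfrak h)$ is $\ZFr(\mathfrak h)$, the restricted enveloping algebra is $\sU_0(\mathfrak h)$, and $\ZHC=\sU(\g)^G$. The annihilators of the trivial module in $\ZFr(\g)$ and $\ZHC$ are $\fm$ and $\fc$. Thus $\bV_z=\Delta_z/\fm\Delta_z$. We set $\sfS=\ZFr(\n^-)$, a polynomial ring in $N$ variables over which Verma modules are free of rank $p^N$. The twist by a character $\eta$ of $T$ is $\langle\eta\rangle$.

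By~\cite[Proposition~2.11]{RS} and Frobenius reciprocity, for all $\eta,\lambda\in\X$ we have
\begin{equation}\label{eqn:n-coh}
\Ext^m_{\Mod(\g,B)}(\Simp(\eta),\nabla(\lambda))\cong H^m(\n,\Simp(\eta))_\lambda ,
\end{equation}
where the right-hand side is ordinary Lie algebra cohomology.

\subsubsection{Alcoves}
Set $d(z)=\sum_{\alpha\in\Phi^+}\lfloor\langle z\bullet0+\rho,\alpha^\vee\rangle/p\rfloor$. Then $d(w_\circ z)=-d(z)-N$ for the longest element $w_\circ\in W$, and $d(t_\gamma z)-d(z)$ is even for $\gamma\in\Z\Phi$. If $y\in W^J$, the alcove of $y\bullet0$ lies below all the reflection hyperplanes through $y\bullet\mu$. Hence $d(yx)=d(y)+\ell(x)$ for $x\in W_J$, and for $s\in J$ we have $yx\bullet0\prec yxs\bullet0$ if and only if $x<xs$. Moreover $r=|\Phi_{y\bullet\mu}\cap\Phi^+|$.

We will use the following properties of periodic polynomials, see~\cite{Lu} or the recursion in~\cite[\S 4]{So97}:
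\begin{equation}\label{eqn:p-props}
p_{z,w}\in\delta_{z,w}+v\Z[v],\qquad p_{z,w}\in v^{d(w)-d(z)}\Z[v^{-2}].
\end{equation}
For fixed $w$, only finitely many $p_{z,w}$ are nonzero.

\section{BGG complexes attached to a facet}
\label{sec:BGG}

\subsection{Translation functors}

In this section we work with $T$-equivariant $\sU(\g)$-modules which are finitely generated over $\sU(\n^-)$, and on which $\ft$ acts by the differential of the $T$-action. Let $\sfT=\sfT_0^\mu$ and $\sfT^*=\sfT_\mu^0$ be the translation functors. They are exact and biadjoint, and they commute with the action of $\ZFr(\g)$. We have
\begin{equation}\label{eqn:translation}
\sfT\Delta_z\cong\Delta(z\bullet\mu),\qquad
\sfT\Simp_z\cong\begin{cases}\Simp(z\bullet\mu)&\text{if }z\in W^J,\\0&\text{otherwise.}\end{cases}
\end{equation}
The module $\sfT^*\Delta(z\bullet\mu)$ has a filtration with subquotients $\Delta_{zx}$ ($x\in W_J$), each occurring once, with higher weights occurring first. See~\cite[II.7.11--15, II.9.22]{Jan}; the proofs for Verma modules are the same, as in~\cite[Proposition~3.9]{RS}.

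For $s\in S_\aff$ we write $\sfT_s$ for translation to a weight $\mu_s$ with stabilizer $\{1,s\}$, and $\Theta_s=\sfT_s^*\sfT_s$.

\subsection{Construction}

Fix $y\in W^J$.

\begin{lem}\label{lem:embeddings}
If $x\le x'$ in $W_J$, then $\Hom(\Delta_{yx},\Delta_{yx'})$ has dimension $1$. Its nonzero elements are injective, and become isomorphisms under $\sfT$. If $x'=xs$ with $s\in J$, they also become isomorphisms under $\sfT_s$.
\end{lem}

\begin{proof}
A nonzero morphism of Verma modules is injective, because $\sU(\n^-)$ is a domain. Its image under $\sfT$ is then an injective endomorphism of $\Delta(y\bullet\mu)$, hence a nonzero scalar. The same argument applies to $\sfT_s$. In particular the dimension is at most $1$, and it remains to construct a nonzero morphism.

Suppose that $z\bullet0\prec zs\bullet0$. There is an exact sequence
\[
0\to\Delta_{zs}\to\Theta_s\Delta_z\to\Delta_z\to0 .
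\]
Its surjection is the counit up to a scalar, since $\Hom(\Theta_s\Delta_z,\Delta_z)=\End(\sfT_s\Delta_z)=\kk$. It does not split, since $\sfT_s\Simp_{zs}=0$ gives $\Hom(\Theta_s\Delta_z,\Simp_{zs})=0$. So the unit $\Delta_z\to\Theta_s\Delta_z$, which is nonzero, lands in $\Delta_{zs}$. This settles the case $x'=xs$.

For general $x<x'$ we use induction on $\ell(x')$. Choose $s\in J$ with $x's<x'$. If $xs>x$, then $x\le x's$, and we compose the embeddings $\Delta_{yx}\to\Delta_{yx's}\to\Delta_{yx'}$. If $xs<x$, then $xs\le x's$. We apply $\Theta_s$ to the embedding $\Delta_{yxs}\to\Delta_{yx's}$ and restrict to the kernels of the counits, which are $\Delta_{yx}$ and $\Delta_{yx'}$.
\end{proof}

We can therefore regard the $\Delta_{yx}$ as submodules of $\Delta_{yw_J}$, with $\Delta_{yx}\subset\Delta_{yx'}$ for $x\le x'$. Each Bruhat interval of length $2$ in $W_J$ is a square, and one can assign signs to the covering relations so that the product around each square is $-1$, see~\cite[\S 10]{BGG}. We fix such signs once and for all. The signed inclusions define a complex $\Delta_y^\bullet$, and we set
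\[
\Delta^i_y=\bigoplus_{x\in W_J,\ \ell(x)=i}\Delta_{yx},\qquad \bV^\bullet_y=\Delta_y^\bullet/\fm\Delta^\bullet_y .
\]
For a covering relation $x<x'$, the map $\bV_{yx}\to\bV_{yx'}$ is \emph{nonzero}, because $\sfT$ commutes with reduction modulo $\fm$ and turns this map into an isomorphism. Its image lies in the radical, so it sends $\rad^j$ to $\rad^{j+1}$. This defines the differential of $C_{y,w}$, for every $w\in W_\aff$. Twisting by $p\gamma$ gives $C_{t_\gamma y,t_\gamma w}\cong C_{y,w}$ for $\gamma\in\Z\Phi$.

\subsection{Radical layers}
\label{ss:layers}

Assume Lusztig's conjecture in this subsection. The theorem of Andersen--Kaneda~\cite{AK}, in the two forms given in~\cite[\S 7.3]{RS}, reads
\begin{equation}\label{eqn:AK}
\sum_j[\rad_j\bV_{z'}:\Simp_z]\,v^j=p_{w_\circ z',w_\circ z},\qquad
\sum_m[\rad_{N-m}\bV_z:\Simp_{\check w}]\,v^m=p_{z,w}.
\end{equation}
Here $w\mapsto\check w$ is the permutation of $W_\aff$ from~\cite[\S 6.2]{RS}. By~\eqref{eqn:p-props}, the second formula gives $\rad^{N+1}\bV_z=0$ and $\rad^N\bV_z\cong\Simp_{\check z}$. As $\bV_z$ has simple socle~\cite[II.9.6]{Jan}, this submodule is the socle, in agreement with \S\ref{ss:statement}. The first formula and~\eqref{eqn:p-props} give the following.

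\begin{lem}\label{lem:degree-one}
If $x<x'$ is a covering relation in $W_J$, then $\Simp_{yx}$ does not occur in $\rad_j\bV_{yx'}$ for $j\neq1$.
\end{lem}

The differential of $C_{y,w}$ preserves $i+m$. Taking Euler characteristics, the second formula therefore gives
\begin{equation}\label{eqn:Euler}
E_{y,w}(v,-v)=p^J_{y,w}(v).
\end{equation}

\subsection{Exactness}

The next result does not require Lusztig's conjecture. It will be used only in Section~\ref{sec:limits}.

\begin{prop}\label{prop:exact}
The complex $\Delta^\bullet_y$ has cohomology only in degree $r$. Hence, with $\Delta^J_y=H^r(\Delta^\bullet_y)$, we have $H^{r-j}(\bV_y^\bullet)\cong\Tor_j^{\sfS}(\Delta_y^J,\kk)$.
\end{prop}

\begin{proof}
Let $H$ be a cohomology module of $\Delta_y^\bullet$, and let $s\in J$. Filter the complex by the length of the minimal element of the coset $\{x,xs\}$. This is a filtration by subcomplexes, because passing to the minimal element preserves the Bruhat order. The graded pieces are sums of complexes $\Delta_{yx}\to\Delta_{yxs}$, which become acyclic under $\sfT_s$ by Lemma~\ref{lem:embeddings}. Thus $\sfT_sH=0$.

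By linkage and triangularity we can write $\ch H=\sum_{z\in W_\aff}c_z\ch\Delta_z$. The sum is finite, since $\sum_zc_ze^{z\bullet0}$ is the Euler characteristic of the finite-dimensional space $H_\bullet(\n^-,H)$. From $0=\ch\sfT_sH=\sum_zc_z\ch\Delta(z\bullet\mu_s)$ we get $c_{zs}=-c_z$ for all $s\in J$. So $\sum_zc_ze^{z\bullet0}$ is a linear combination of sums
\[
\sum_{x\in W_J}(-1)^{\ell(x)}e^{zx\bullet0}=e^{z\bullet\mu}\sum_{x\in W_J}(-1)^{\ell(x)}e^{-\bar z\bar x(\mu)},
\]
where bars denote linear parts. The reflection group $W_J$ has no nonzero anti-invariant complex polynomial of degree less than $r$. By Taylor expansion, these sums therefore vanish to order at least $r$ at $q=1$ after the substitution $e^\eta\mapsto q^{-\langle\eta,2\rho^\vee\rangle}$.

This substitution defines a positive grading on $\sfS$, and the Hilbert series of the finitely generated $\sfS$-module $H$ has a pole of order at most $N-r$ at $q=1$. So the support of $H$ has codimension at least $r$.

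Suppose that $\bigoplus_{i<r}H^i(\Delta_y^\bullet)\ne0$, and localize at a minimal prime of its support. We obtain a complex of length $r$ of finite free modules over a local ring of depth at least $r$, whose cohomology in degrees $<r$ is nonzero and of finite length. This contradicts the acyclicity lemma of Peskine--Szpiro~\cite[Tag~00N0]{Stacks}. The last assertion follows, since $\bV_y^\bullet=\Delta_y^\bullet\otimes_{\sfS}\kk$.
\end{proof}

\section{Koszul duality}
\label{sec:Koszul}

In this section and the next we assume Lusztig's conjecture. We fix $y\in W^J$ and set $\lambda=y\bullet\mu$.

\subsection{Completed modules}

Let $\hU$ be the $\fm$-adic completion of $\sU(\g)$. We use the category of finitely generated $T$-equivariant $\hU$-modules from~\cite[\S 3.2]{RS}. In this category weight space functors are exact, and there are enough projectives, namely the sums of modules $\hU\langle\eta\rangle$; see~\cite[Lemmas~A.10--A.11]{RS}.

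Let $\sfC$ be the direct summand on which the action of $\ft\subset\g$ and the differential of the $T$-action differ by topologically nilpotent operators~\cite[\S 3.7]{RS}. Let $\sfC^0\subset\sfC$ consist of the modules killed by $\fc$. By Nakayama's lemma, every nonzero object of $\sfC$ has a quotient $\Simp(\eta)$.

The component in $\sfC$ of $\hU\otimes_{\sU(\n)}\kk_\eta$ is the completed universal Verma module $\hDelta(\eta)$ of~\cite[\S 3.6]{RS}. We write $\Delta_z^\wedge\in\sfC^0$ for the $\fm$-adic completion of the ordinary Verma module $\Delta_z$.

Both $\sU(\g)$ and $\sU(\g)\otimes_{\sU(\n)}\kk_\eta$ are free over the polynomial ring $\ZHC\cong\mathrm{S}(\ft)^{(W,\bullet)}$. Since completion is exact, $\Tor_{>0}^{\ZHC}(\ZHC/\fc,-)$ vanishes on the projective objects of $\sfC$ and on all $\hDelta(\eta)$. Since $0$ is regular, $\ft^*\to\ft^*/(W,\bullet)$ is \'etale along its orbit, so that
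\begin{equation}\label{eqn:reduction}
(\ZHC/\fc)\otimes^L_{\ZHC}\hDelta(z\bullet0)\cong\Delta_z^\wedge .
\end{equation}

We define a functor $\Psi$ from finitely generated $T$-equivariant $\sU(\n)$-modules to $\sfC^0$ in three steps: apply $\hU\otimes_{\sU(\n)}(-)$ and project to $\sfC$; apply $\sfT^*$; reduce modulo $\fc$. This functor commutes with the action of $\ZFr(\n)$ and with twists by $p\Z\Phi$. Set
\[
Q=\Psi(\kk_\lambda)=\sfT^*\hDelta(\lambda)/\fc\,\sfT^*\hDelta(\lambda),
\]
and let $R_\bullet=\sU(\n)\otimes\Lambda^\bullet\n\otimes\kk_\lambda$ be the Chevalley--Eilenberg resolution of $\kk_\lambda$.

\begin{lem}\label{lem:Q}
The module $Q$ has a filtration with subquotients $\Delta^\wedge_{yx}$ $(x\in W_J)$, each occurring once. The complex $\Psi(R_\bullet)$ is a projective resolution of $Q$ in $\sfC^0$, and for $w\in W_\aff$ it gives an isomorphism
\[
\Ext^m_{\sfC^0}(Q,\Simp_w)\cong H^m(\n,\sfT\Simp_w)_\lambda .
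\]
\end{lem}

\begin{proof}
Let $V$ be the $G$-module used to define $\sfT^*$. As in the proof of~\cite[Proposition~3.9]{RS}, the module $V\otimes\hDelta(\lambda)$ is filtered by the $\hDelta(\lambda+\eta)$, where $\eta$ runs over the weights of $V$. By~\cite[II.7.7]{Jan}, those which survive in $\sfT^*\hDelta(\lambda)$ are the $\hDelta(yx\bullet0)$, each once. Now~\eqref{eqn:reduction} gives the filtration of $Q$.

The first two steps in the definition of $\Psi$ are exact and preserve projectives, so they turn $R_\bullet$ into a projective resolution of $\sfT^*\hDelta(\lambda)$. By the vanishing of $\Tor$ noted above, its reduction modulo $\fc$ is a resolution of $Q$. Finally, by adjunction $\Hom(\Psi(R_\bullet),\Simp_w)$ is the $\lambda$-weight space of the cochain complex $C^\bullet(\n,\sfT\Simp_w)$.
\end{proof}

\subsection{The duality of Riche--Situ}

The following proposition collects the results we need from~\cite{RS}. Let $\mathrm A$ be the Koszul algebra of~\cite[\S 7.1]{RS}. Its $p\X$-graded modules form the extended principal block of $G_1T$. By \emph{graded} modules we mean those which also carry a compatible $\Z$-grading, with $(M\langle n\rangle)_j=M_{j-n}$ for $n\in\Z$. Let $\mathbf L_z$ be the graded lift of $\Simp_z$ in degree $0$.

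\begin{prop}[Riche--Situ]\label{prop:RS}
There exist a triangulated category $\mathsf D$ with a grading shift $\langle1\rangle$, objects $\sZ_z,\sP_z\in\mathsf D$ for $z\in W_\aff$, and a triangulated functor $\sfF:\mathsf D\to D^{\mathrm b}(\sfC^0)$ with the following properties.
\begin{enumerate}
\item We have $\sfF\circ\langle1\rangle[1]\cong\sfF$, $\ \sfF(\sZ_z)\cong\Delta_z^\wedge$ and $\sfF(\sP_{\check w})\cong\Simp_w$.
\item For every $\sX\in\mathsf D$, the functor $\sfF$ induces an isomorphism
\[
\bigoplus_{n\in\Z}\Hom(\sX\langle n\rangle,\sP_{\check w}[m-n])\xrightarrow{\sim}\Hom(\sfF(\sX),\Simp_w[m]).
\]
\item We have $\Hom(\sZ_z\langle n\rangle,\sZ_{z'}[k])=0$ for $k<0$, and $\Hom(\sZ_z\langle n\rangle,\sP_{z'}[k])=0$ for $k\ne0$.
\item The full subcategory on the objects $\sZ_z\langle n\rangle$, $\sP_z\langle n\rangle$ embeds fully faithfully in graded $\mathrm A$-modules, compatibly with shifts. The image of $\sP_z$ is the injective hull of $\mathbf L_z\langle N\rangle$. The image of $\sZ_z$ is a graded lift $\mathbf Z_z$ of $\bV_z$ with $\rad^j\mathbf Z_z=\bigoplus_{i\ge j}(\mathbf Z_z)_i$.
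\end{enumerate}
\end{prop}

\begin{proof}
All references and unexplained symbols in this proof are those of~\cite{RS}. Take
\[
\mathsf D=\mathrm{DGCoh}^{T^{(1)}\times\mathbb G_{\mathrm m}}\bigl(\widetilde\g^{(1)}\times^R_{\g^{*(1)}}\{0\}\bigr),\qquad \sZ_z=\sZ_z^{\mathrm{gr}},\qquad\sP_z=\sP_z^{\mathrm{gr}}.
\]
The equivalence $\kappa'=\langle-p\rho\rangle\circ\kappa(-\otimes\mathcal O(-\rho))$ satisfies $\kappa'\circ\langle1\rangle\cong\langle1\rangle[1]\circ\kappa'$. It sends $\mathcal L_w^{\mathrm{gr}}$ to $\sP_{\check w}$ and $\mathcal M_z^{\mathrm{gr}}$ to $\sZ_z$ (Theorem~6.1 and Lemma~6.7). To define $\sfF$, apply $(\kappa')^{-1}$, forget the $\mathbb G_{\mathrm m}$-action, complete, and use the localization equivalence between $D^{\mathrm b}(\sfC^0)$ and sheaves on the completed Springer resolution (Remarks~4.2 and~4.5).

We have $\mathcal M_z\cong Li^*\widetilde{\mathcal M}_z$, where the completion of $\widetilde{\mathcal M}_z$ is the localization of $\hDelta(z\bullet0)$ (\S 5.8). The localization equivalences for the Springer and Grothendieck resolutions are built from the same splitting bundle, and intertwine $i_*$ with restriction of scalars (\S 4.1). So they intertwine $Li^*$ with derived reduction modulo $\fc$. With~\eqref{eqn:reduction} this gives~(1).

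Forgetting the $\mathbb G_{\mathrm m}$-action is a degrading functor (\S 6.2), and completion does not change morphisms into $\mathcal L_w[m]$ (Lemma~A.20). This gives~(2). The spaces in~(3) are direct summands of $\Ext^k_{G_1T}$ from $\bV_z$ to a module, respectively to an injective module (Theorem~4.6). Finally, (4) is Lemmas~7.2--7.3 and Corollary~7.6, with the functor of Lemma~7.3 shifted by $\langle-N\rangle$.
\end{proof}

\subsection{The dual of the BGG complex}
\label{ss:dual}

Let $x<x'$ be a covering relation in $W_J$, and decompose the map $\mathbf Z_{yx}\to\mathbf Z_{yx'}$ into homogeneous components. The source is generated by its head, in degree $0$. So a nonzero component of degree $j$ yields a copy of $\Simp_{yx}$ in $\rad_j\bV_{yx'}$. By Lemma~\ref{lem:degree-one}, the map is homogeneous of degree $1$. By Proposition~\ref{prop:RS}(4), $\bV_y^\bullet$ therefore lifts to a complex $(\sK^\bullet,\partial)$ of objects of $\mathsf D$, with
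\[
\sK^i=\bigoplus_{\ell(x)=i}\sZ_{yx}\langle-i\rangle .
\]
By the same statement we have, compatibly with the differentials,
\begin{equation}\label{eqn:KP}
\Hom(\sK^i\langle n\rangle,\sP_{\check w})\cong\bigl(C^{i,n-i}_{y,w}\bigr)^* .
\end{equation}

We now form a convolution of this complex. Set $\sX_j=0$ for $j<0$ and $\sX_0=\sK^0$. We construct distinguished triangles
\begin{equation}\label{eqn:tower}
\sK^j[-j]\to\sX_j\to\sX_{j-1}\to\sK^j[1-j]\qquad(1\le j\le r)
\end{equation}
whose last map restricts to $\partial$ on $\sK^{j-1}[1-j]$. The obstruction to extending $\partial$ to $\sX_{j-1}$ lies in $\Hom(\sX_{j-2}[-1],\sK^j[1-j])$. By Proposition~\ref{prop:RS}(3) this space embeds in $\Hom(\sK^{j-2},\sK^j)$, where the obstruction becomes $\pm\partial^2=0$. So the triangles exist.

Set $Y_j=\sfF(\sX_j)$ and $Y=Y_r$. By Proposition~\ref{prop:RS}(1), these are objects of $\sfC^0$, and there are exact sequences
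\begin{equation}\label{eqn:Y}
0\to\bigoplus_{\ell(x)=j}\Delta^\wedge_{yx}\to Y_j\to Y_{j-1}\to0 .
\end{equation}

\begin{lem}\label{lem:ExtY}
For every $w\in W_\aff$ we have $\Ext^m_{\sfC^0}(Y,\Simp_w)\cong\bigoplus_i(H^{i,m}_{y,w})^*$. The image of $\Ext^m_{\sfC^0}(Y_j,\Simp_w)$ in this space is the sum of the terms with $i\le j$.
\end{lem}

\begin{proof}
By~\eqref{eqn:tower} and Proposition~\ref{prop:RS}(3), the space $\Hom(\sX_j\langle n\rangle,\sP_{\check w}[-i])$ is the $i$-th homology of the complex $\Hom(\sK^{\le j}\langle n\rangle,\sP_{\check w})$. Here $\sK^{\le j}$ is obtained by deleting the terms of degree $>j$. Taking $n=m+i$, Proposition~\ref{prop:RS}(2) and~\eqref{eqn:KP} give
\[
\Ext^m_{\sfC^0}(Y_j,\Simp_w)\cong\bigoplus_i H^{i,m}\bigl(C_{y,w}^{\le j,\bullet}\bigr)^*,
\]
compatibly with the maps $Y_j\to Y_{j-1}$. The case $j=r$ is the first claim. The second holds because the map $H^{i,m}_{y,w}\to H^{i,m}(C_{y,w}^{\le j,\bullet})$ is injective for $i\le j$ and zero for $i>j$.
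\end{proof}

\begin{prop}\label{prop:Y=Q}
We have $Y\cong Q$.
\end{prop}

\begin{proof}
\emph{Step 1.} We show that the head of $Y$ is $\Simp_y$. By~\eqref{eqn:Y}, $\Simp_y$ is a quotient of $Y$, and every simple quotient is of the form $\Simp_w$ with $w=yx$, $x\in W_J$. For such $w$, by \S\ref{ss:layers} the space $C^{i,0}_{y,w}$ vanishes unless $i=\ell(x)$. In that case it is the line corresponding to the socle of $\bV_{yx}$.

If $x\ne1$, choose $x'$ covered by $x$. The map $\bV_{yx'}\to\bV_{yx}$ is nonzero, so its image contains the simple socle. As the map is homogeneous of degree $1$, the differential $C^{i-1,1}_{y,w}\to C^{i,0}_{y,w}$ is surjective. By Lemma~\ref{lem:ExtY} we get $\Hom(Y,\Simp_{yx})=0$. For $x=1$ the same lemma gives $\dim\Hom(Y,\Simp_y)\le1$.

\emph{Step 2.} The module $\sfT Y$ is filtered by completions of $\Delta(\lambda)$, so its weights are $\preceq\lambda$. Lift the highest weight vector of $\sfT\Simp_y=\Simp(\lambda)$ to a vector of weight $\lambda$ in $\sfT Y$. This vector is killed by $\n$, so it defines a morphism $\hDelta(\lambda)\to\sfT Y$. By adjunction, and since $\fc Y=0$, we get a morphism $f:Q\to Y$ whose composition with $Y\to\Simp_y$ is nonzero. By Step~1 the cokernel of $f$ has no simple quotient, so $f$ is surjective.

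By Lemma~\ref{lem:Q} and~\eqref{eqn:Y}, both $Q$ and $Y$ are free of rank $|W_J|\,p^N$ over the completion of $\sfS$. Hence $f$ is an isomorphism.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eqn:n-coh}, \eqref{eqn:translation} and Lemma~\ref{lem:Q}, the group to be computed is $\Ext^m_{\sfC^0}(Q,\Simp_w)$. Proposition~\ref{prop:Y=Q} and Lemma~\ref{lem:ExtY} give the isomorphism. The last assertion is~\eqref{eqn:Euler}.
\end{proof}

\section{Dimensions of extension spaces for standard weights}
\label{sec:dim}

Fix $w\in W^J$ and set $L=\Simp(w\bullet\mu)$. For $T$-equivariant modules $M,V$ over a given algebra we write
\[
\EXT(M,V)=\bigoplus_{m\in\Z,\ \gamma\in\Z\Phi}\Ext^m(M\langle p\gamma\rangle,V).
\]
Working in $\sfC^0$, we set
\[
\EE=\EXT(Y,\Simp_w)\cong\bigoplus_{\gamma\in\Z\Phi}H^\bullet(\n,L)_{\lambda+p\gamma},
\]
and let $\EE_{\le j}$ be the image of $\EXT(Y_j,\Simp_w)$ in $\EE$. Thus $\EE_{\le-1}=0$ and $\EE_{\le r}=\EE$. By Lemma~\ref{lem:ExtY} applied to $t_{-\gamma}w$, the component of $\EE_{\le j}/\EE_{\le j-1}$ indexed by $(m,\gamma)$ is dual to $H^{j,m}_{t_\gamma y,w}$.

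\subsection{Homotopy operators}

We use a standard construction from commutative algebra, see~\cite{Sh}. Let $\alpha\in\Phi^+$, and consider $T$-equivariant modules $M,V$ killed by the central element $X_\alpha^p$. On a projective resolution of $M$, multiplication by $X_\alpha^p$ lifts the zero map, so it admits a null-homotopy $\sigma$. Since $X_\alpha^p$ kills $V$, composition with $\sigma$ induces an operator $\xi_\alpha$ of cohomological degree $-1$ on $\EXT(M,V)$.

This operator is independent of the choices and natural in $M$. Indeed, let $f$ lift a morphism $M\to M'$ to the resolutions, and let $\sigma'$ be a homotopy for $M'$. Then $\sigma'f-f\sigma$ is a cocycle of degree $-1$, hence a coboundary because negative extension groups vanish.

\begin{lem}\label{lem:lower}
We have $\xi_\alpha(\EE_{\le j})\subset\EE_{\le j-1}$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:RS} and~\eqref{eqn:AK}, the Poincar\'e polynomial of $\Ext^\bullet_{\sfC^0}(\Delta^\wedge_z,\Simp_w)$ is $p_{z,w}$. By~\eqref{eqn:p-props}, the space $\EXT(\Delta_z^\wedge,\Simp_w)$ is thus concentrated in degrees congruent to $d(w)-d(z)$ modulo $2$. So $\xi_\alpha$ vanishes on it.

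Let $a\in\EXT(Y_j,\Simp_w)$. The modules in~\eqref{eqn:Y} are subquotients of $Q$, hence are killed by $X_\alpha^p$. By naturality, $\xi_\alpha(a)$ restricts to zero on the kernel of $Y_j\to Y_{j-1}$. It therefore comes from $\EXT(Y_{j-1},\Simp_w)$.
\end{proof}

We also need a formula for $\xi_\alpha$ on cochains. For any $\n$-module $V$, let $\iota_\alpha$ and $\theta_\alpha$ be the contraction and the Lie derivative along $X_\alpha$ on $C^\bullet(\n,V)$. By Cartan's formula, $\iota_\alpha\theta_\alpha^{p-1}$ is a null-homotopy of $\theta_\alpha^p$. Since $\mathrm{ad}(X_\alpha)^p=0$, the operator $\theta_\alpha^p$ is the action of $X_\alpha^p$ on the coefficients. All of this is natural in $V$, so it comes from a null-homotopy $\sigma$ of $X_\alpha^p$ on $R_\bullet$. Then $\Psi(\sigma)$ is a null-homotopy of $X_\alpha^p$ on $\Psi(R_\bullet)$. By Lemma~\ref{lem:Q}, the operator $\xi_\alpha$ on $\EE$ is therefore induced by $\iota_\alpha\theta_\alpha^{p-1}$ on $C^\bullet(\n,L)$.

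\subsection{Steinberg modules for the Levi subgroup}

Assume now that $\Phi_\lambda=\Phi_I$, so that $r=|\Phi_I^+|$. Let $G_I$ be the standard Levi subgroup with roots $\Phi_I$, and write $\n=\n_I\ltimes\mathfrak u$ accordingly. Let $\Lambda$ be the exterior algebra on generators $\zeta_\alpha$ ($\alpha\in\Phi_I^+$) of cohomological degree $1$ and weight $-p\alpha$.

\begin{lem}\label{lem:free}
There exist a graded $T$-module $\mathbb M$ and an isomorphism of graded $T$-modules $\EE\cong\Lambda\otimes\mathbb M$ under which $\xi_\alpha$ acts as $\pm\partial/\partial\zeta_\alpha$ for all $\alpha\in\Phi_I^+$.
\end{lem}

\begin{proof}
The complex $C^\bullet(\n,L)$ is the total complex of $C^\bullet(\n_I,D)$, where $D=C^\bullet(\mathfrak u,L)$ is a complex of finite-dimensional $(G_I)_1T$-modules. For $\alpha\in\Phi_I^+$, the operator $\iota_\alpha\theta_\alpha^{p-1}$ is the corresponding operator for $\n_I$, which is natural in $D$.

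For $\eta\in\lambda+p\Z\Phi$, the baby Verma module $\St(\eta)$ of $(G_I)_1T$ is simple, projective and injective~\cite[II.10.2, II.11.8]{Jan}. So $D=D'\oplus D''$, where the terms of $D'$ are sums of such modules and the terms of $D''$ have none of them as a composition factor.

We first show that $D''$ does not contribute to $\EE$. For a $(G_I)_1T$-module $V$ there is a change of rings spectral sequence
\[
\Ext^a_{\sU_0(\n_I)}\bigl(\Tor_b^{\ZFr(\n_I)}(\kk,\kk),V\bigr)\Rightarrow H^{a+b}(\n_I,V).
\]
The weights of the $\Tor$ groups lie in $p\Z\Phi$. Hence the part of the left-hand side with weights in $\lambda+p\Z\Phi$ is built from the groups $\Ext^a_{(G_I)_1T}(\St(\eta),V)$, with $\eta\in\lambda+p\Z\Phi$. These vanish when $V$ is a term of $D''$.

The complex $D'$ is the direct sum of its cohomology and a contractible complex. It thus remains to compute $H^\bullet(\n_I,\St(\eta))$. As a $T$-equivariant $\sU_0(\n_I)$-module, $\St(\eta)$ is the injective hull of $\kk_\eta$, that is,
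\[
\St(\eta)\cong\Hom_{\ZFr(\n_I)}(\sU(\n_I),\kk_\eta).
\]
A free resolution of $\kk$ over $\sU(\n_I)$ is also one over the polynomial ring $\ZFr(\n_I)$. So $H^\bullet(\n_I,\St(\eta))\cong\Ext^\bullet_{\ZFr(\n_I)}(\kk,\kk_\eta)$, compatibly with the $\xi_\alpha$. We compute the latter with the Koszul resolution, on which exterior multiplication by a generator is a null-homotopy of the corresponding variable. The result is $\Lambda\otimes\kk_\eta$, with $\xi_\alpha=\pm\partial/\partial\zeta_\alpha$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
By Lemma~\ref{lem:free}, the space $\Lambda^j\otimes\mathbb M$ is obtained from $\Lambda^r\otimes\mathbb M$ by applying products of $r-j$ operators $\xi_\alpha$. By Lemma~\ref{lem:lower}, it lies in $\EE_{\le j}$. Conversely, $\EE_{\le j}$ is killed by all products of $j+1$ such operators, so it lies in $\Lambda^{\le j}\otimes\mathbb M$. Hence $\EE_{\le j}=\Lambda^{\le j}\otimes\mathbb M$, and
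\begin{equation}\label{eqn:factorization}
\sum_{\gamma\in\Z\Phi}E_{t_\gamma y,w}(v,u)\,e^\gamma=\chi\cdot\prod_{\alpha\in\Phi_I^+}(1+uve^{-\alpha}),
\end{equation}
where $\chi=\sum_{m,\gamma}\dim\mathbb M^m_{\lambda+p\gamma}\,v^me^\gamma$ does not involve $u$. Comparing the specializations $u=1$ and $u=-v$, and using~\eqref{eqn:Euler}, we get
\[
\sum_\gamma E_{t_\gamma y,w}(v,1)\,e^\gamma=\prod_{\alpha\in\Phi_I^+}\frac{1+ve^{-\alpha}}{1-v^2e^{-\alpha}}\cdot\sum_\gamma p^J_{t_\gamma y,w}(v)\,e^\gamma
\]
as power series in $v$. We conclude by taking the coefficient of $e^0$ and applying Theorem~\ref{thm:main}.
\end{proof}

\section{Parity and determinantal varieties}
\label{sec:limits}

\subsection{Failure of parity vanishing}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(1)]
The inclusion $p^J_{t_\gamma w,w}\in\Z[v^2]$ follows from~\eqref{eqn:p-props}. Set $\eta=w\bullet\mu$. By~\eqref{eqn:n-coh}, we must find odd cohomology of $\Simp(\eta)$ with weight in $\eta+p\Z\Phi$. After a twist by $p\X$ we may assume that $\eta$ is restricted, so that $\ch\Simp(\eta)$ is $W$-invariant. Then
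\[
\sum_m(-1)^m\ch H^m(\n,\Simp(\eta))=\ch\Simp(\eta)\cdot\prod_{\alpha\in\Phi^+}(1-e^{-\alpha})
\]
is anti-invariant for the dot action of $W$, and $e^\eta$ has coefficient $1$ in it. Choose $\beta\in\Phi_\eta$. Then $e^{s_\beta\bullet\eta}$ has coefficient $-1$, and $s_\beta\bullet\eta\in\eta+p\Z\beta$.
\end{proof}

\subsection{A module over the Weyl algebra}

Let $G=\mathrm{SL}_n$ and $\mu=\varpi_{n-1}-\rho$, so that $W_J=\mathfrak S_{n-1}\subset W$. We write weights as $n$-tuples modulo $(1,\dots,1)$, with $\rho=(n-1,\dots,1,0)$. Fix $k$, and let $z\in W$ be defined by
\[
z(\rho)=(n-1,\dots,n-k+1,\,0,\,n-k,\dots,1).
\]
Then $z=yw_J$ with $y\in W^J$, and
\[
\nu:=z\bullet0=(-1,\dots,-1,a,0,\dots,0),
\]
where $a=k-n-1$ is in position $k$.

Let $\mathcal W$ be the Weyl algebra over $\kk$ with generators $x_i,\partial_i$ ($1\le i\le n$), of weights $\pm\varepsilon_i$ and degrees $\pm1$. Let $M$ be the $\mathcal W$-module generated by a vector $\omega$ of weight $\nu$ and degree $0$, subject to the relations
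\[
x_i\omega=0\quad(i<k),\qquad x_k\partial_k\omega=a\omega,\qquad\partial_j\omega=0\quad(j>k).
\]
A basis of $M$ is obtained by applying to $\omega$ the monomials in $\partial_1,\dots,\partial_k,x_k,\dots,x_n$ which do not involve both $\partial_k$ and $x_k$. The degree-$0$ part $M_0$ is a $T$-equivariant $\g$-module, on which the matrix unit $e_{ij}$ acts as $x_i\partial_j$.

\begin{lem}\label{lem:Weyl}
We have $\Delta_y^J\cong M_0$.
\end{lem}

\begin{proof}
The vector $\omega$ is killed by $\n$. It generates $M_0$, since each basis monomial of degree $0$ is a product of commuting operators $x_j\partial_i$ with $i\le k\le j$ and $i\neq j$. So $M_0$ is a quotient of $\Delta_z$.

We check that the submodules $\Delta_{zs}$ ($s\in J$) map to zero. Their highest weights are $\nu-\varepsilon_i+\varepsilon_{i+1}$ with $k\notin\{i,i+1\}$, and $\nu-\varepsilon_{k-1}+\varepsilon_{k+1}$ if $1<k<n$. The former are not weights of $M_0$. The weight space for the latter is spanned by $x_{k+1}\partial_{k-1}\omega$, which $e_{k-1,k}$ sends to $-x_{k+1}\partial_k\omega\ne0$. So it contains no nonzero $\n$-invariant vector. Hence $M_0$ is a quotient of $\Delta_y^J$.

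By Proposition~\ref{prop:exact} and the Weyl denominator formula for $\mathfrak S_{n-1}$,
\[
\ch\Delta_y^J=e^\nu\prod_{i<k}(1-e^{\varepsilon_k-\varepsilon_i})^{-1}\prod_{j>k}(1-e^{\varepsilon_j-\varepsilon_k})^{-1}.
\]
The basis above shows that this is also $\ch M_0$.
\end{proof}

\subsection{Conclusion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:limits}(2)]
Let $M'\subset M_0$ be the sum of the weight spaces with weights in $\nu+p\Z\Phi$. It is a direct summand of $M_0$ over $\sfS$, spanned by the basis vectors whose exponents are all divisible by $p$.

The elements $x_i^p,\partial_i^p$ are central in $\mathcal W$, so $\n$ kills $M'$. Hence, in any simple subquotient of a twist of $M_0$ by $p\Z\Phi$, a weight in $\nu+p\Z\Phi$ can only occur as the highest weight. This applies to the composition factors of $V_j=\Tor_j^{\sfS}(M_0,\kk)$, as one sees from the Koszul complex. Therefore
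\[
\sum_{\gamma\in\Z\Phi}[V_j:\Simp(\nu-p\gamma)]=\dim\Tor_j^{\sfS}(M',\kk).
\]
Define $w$ by $\check w=z$. By Proposition~\ref{prop:exact} and Lemma~\ref{lem:Weyl},
\begin{equation}\label{eqn:Tor}
\sum_\gamma E_{t_\gamma y,w}(1,u)=\sum_j\dim\Tor_j^{\sfS}(M',\kk)\,u^{r-j}.
\end{equation}
This sum is nonzero. By Lemmas~\ref{lem:Q} and~\ref{lem:ExtY} and Proposition~\ref{prop:Y=Q} it follows that $\sfT\Simp_w\neq0$, that is, $w\in W^J$.

Let $\mathsf P$ be the polynomial ring on variables $z_{ij}$ with $i\le k\le j$, and let $\mathsf R$ be its quotient by the $2\times2$ minors. Via $z_{ij}\mapsto\partial_i^px_j^p$, the domain $\mathsf R$ is the degree-$0$ part of $\kk[\partial_1^p,\dots,\partial_k^p,x_k^p,\dots,x_n^p]$. We have $x_k^p\partial_k^p\,\omega=(a^p-a)\omega=0$, and the basis of $M$ shows that $M'\cong\mathsf R/z_{kk}\mathsf R$.

The generators of $\sfS$ are the $e_{ji}^p$ with $i<j$. Such a generator acts on $M'$ as $z_{ij}$ if $i\le k\le j$. The remaining $c=\binom{k-1}2+\binom{n-k}2$ generators act by zero. Since $z_{kk}$ is a nonzerodivisor on both $\mathsf P$ and $\mathsf R$, we obtain
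\[
\Tor_\bullet^{\sfS}(M',\kk)\cong\Tor_\bullet^{\mathsf P/(z_{kk})}(\mathsf R/z_{kk}\mathsf R,\kk)\otimes\Lambda^\bullet(\kk^c)\cong\Tor_\bullet^{\mathsf P}(\mathsf R,\kk)\otimes\Lambda^\bullet(\kk^c).
\]
Substituting in~\eqref{eqn:Tor}, and using $r=\binom{n-1}2=c+(k-1)(n-k)$, gives the stated formula.
\end{proof}

\begin{thebibliography}{Stacks}

\bibitem[AbK]{AbK} N.~Abe and M.~Kaneda, \emph{Loewy structure of $G_1T$-Verma modules of singular highest weights}, arXiv:1501.07029.

\bibitem[AK]{AK} H.~H.~Andersen and M.~Kaneda, \emph{Loewy series of modules for the first Frobenius kernel in a reductive algebraic group}, Proc. London Math. Soc. (3) \textbf{59} (1989), 74--98.

\bibitem[BGG]{BGG} I.~N.~Bernstein, I.~M.~Gelfand and S.~I.~Gelfand, \emph{Differential operators on the base affine space and a study of $\mathfrak g$-modules}, in \emph{Lie groups and their representations}, Halsted, 1975, 21--64.

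\bibitem[BMR]{BMR} R.~Bezrukavnikov, I.~Mirkovi\'c and D.~Rumynin, \emph{Singular localization and intertwining functors for reductive Lie algebras in prime characteristic}, Nagoya Math. J. \textbf{184} (2006), 1--55.

\bibitem[Gr]{Gr} J.~Gruber, \emph{Cohomology in singular blocks of parabolic category $\mathcal O$}, arXiv:2210.02269.

\bibitem[Jan]{Jan} J.~C.~Jantzen, \emph{Representations of algebraic groups}, second edition, Amer. Math. Soc., 2003.

\bibitem[Ko]{Ko} H.~Ko, \emph{Cohomology in singular blocks for a quantum group at a root of unity}, arXiv:1605.04556.

\bibitem[La]{La} A.~Lascoux, \emph{Syzygies des vari\'et\'es d\'eterminantales}, Adv. Math. \textbf{30} (1978), 202--237.

\bibitem[Lu]{Lu} G.~Lusztig, \emph{Hecke algebras and Jantzen's generic decomposition patterns}, Adv. Math. \textbf{37} (1980), 121--164.

\bibitem[PT]{PT} P.~Polo and J.~Tilouine, \emph{Bernstein--Gelfand--Gelfand complexes and cohomology of nilpotent groups over $\mathbb Z_{(p)}$ for representations with $p$-small weights}, Ast\'erisque \textbf{280} (2002), 97--135.

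\bibitem[Ri]{Ri} S.~Riche, \emph{Koszul duality and modular representations of semisimple Lie algebras}, Duke Math. J. \textbf{154} (2010), 31--134.

\bibitem[RS]{RS} S.~Riche and Q.~Situ, \emph{Equivariant Koszul duality, modular category $\mathcal O$, and periodic Kazhdan--Lusztig polynomials}, arXiv:2511.18518.

\bibitem[RS2]{RS2} S.~Riche and Q.~Situ, \emph{Parabolic semiinfinite sheaves on affine flag varieties}, arXiv:2611.14378.

\bibitem[Sh]{Sh} J.~Shamash, \emph{The Poincar\'e series of a local ring}, J. Algebra \textbf{12} (1969), 453--470.

\bibitem[So89]{So89} W.~Soergel, \emph{$\mathfrak n$-cohomology of simple highest weight modules on walls and purity}, Invent. Math. \textbf{98} (1989), 565--580.

\bibitem[So97]{So97} W.~Soergel, \emph{Kazhdan--Lusztig polynomials and a combinatoric for tilting modules}, Represent. Theory \textbf{1} (1997), 83--114.

\bibitem[Stacks]{Stacks} The Stacks project authors, \emph{The Stacks project}, \url{https://stacks.math.columbia.edu}.

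\end{thebibliography}

\end{document}
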